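\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof that atoroidal automorphisms\\ of free groups are hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Brinkmann's theorem that an automorphism of a free
group of finite rank is hyperbolic if none of its positive powers fixes a
nontrivial conjugacy class. The proof combines a pigeonhole argument in a tree
with bounded cancellation and the original relative train tracks of Bestvina
and Handel.
\end{abstract}

\section{Introduction}

Throughout this paper, $F$ is a nontrivial free group of finite rank, and $|g|$
is the length of $g\in F$ as a reduced word in a chosen basis. We call an
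automorphism $\phi$ of $F$ {\it hyperbolic} if, for some integer $M>0$ and some
$\lambda>1$, every $g\in F$ satisfies
$$\lambda|g|\leq\max\{|\phi^M(g)|,|\phi^{-M}(g)|\}.$$
We call $\phi$ {\it atoroidal} if $\phi^n(g)$ is never conjugate to $g$ when
$g\neq1$ and $n>0$. Our aim is a simpler proof of the following result.

\begin{thm}[Brinkmann \cite{Br}]\label{main}
Every atoroidal automorphism of $F$ is hyperbolic.
\end{thm}

Together with the combination theorem of \cite{BF}, this shows that
$F\rtimes_\phi\mathbb Z$ is a hyperbolic group whenever it has no subgroup
isomorphic to $\mathbb Z^2$.

The irreducible case is due to Bestvina, Feighn and Handel \cite{BFH97}.
Brinkmann's proof is an induction over the strata of an improved relative train
track map \cite{BFH00}, and it depends on a detailed study of Nielsen paths.
Feighn and Handel \cite[Appendix]{FH} give a short deduction of the theorem
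from the theory of attracting laminations developed in \cite{BFH00,HM}. Ghosh
\cite{Gh} uses that theory together with a combination theorem for relatively
hyperbolic groups. Dahmani and Li \cite{DL} adapt the arguments of
\cite{BFH97,Br} to free products, and conclude by combination theorems and an
induction on free factor systems.

The proof below quotes two results about free groups: the relative train track
theorem of \cite{BH} and the bounded cancellation lemma \cite{Co}. It needs no
improved train tracks, Nielsen paths, laminations or combination theorems, and
no induction on rank or strata.

The new ingredient is Proposition \ref{pieces}, which holds for an arbitrary
graph map $f$ representing an atoroidal automorphism. It says that for large
$n$, the tightened $f^n$-image of a circuit consists of few pieces, each taken
from the image of a single edge. The reason is that the point where two pieces
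meet is the center of a tripod, which depends only on the part of the circuit
joining the two edges. If there were many pieces, some such part would repeat
quickly, and we would find a short circuit whose $f^n$-image is also short.
When $f$ is a relative train track map, the growth of the pieces is easy to
control, and the theorem follows.

The other ideas are borrowed. Working with a train track map for $\phi$ alone
is Lustig's suggestion, carried out in \cite{Br}, and our use of bounded
cancellation on legal paths follows \cite{BFH97,Br}. Proposition \ref{pieces}
takes the place of the estimates in \cite{Br} for the number of illegal turns
under backward iteration. The doubling argument in Lemma \ref{sequence} is
familiar from quasi-Anosov dynamics \cite{Ma}. The densities in Section
\ref{proof} are an elementary substitute for passing to a limiting geodesic
current; see \cite{LU} for the action of hyperbolic automorphisms on currents.

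\section{Automorphisms and circuits}

We begin by fixing notation and by translating the hypothesis of Theorem
\ref{main}, and the failure of its conclusion, into statements about circuits.

Let $G$ be a finite connected graph with fundamental group $F$, all of whose
edges have length one. A {\it path} is a finite edge path without backtracking.
A {\it circuit} is a nontrivial cyclically reduced closed edge path, taken up to
cyclic permutation. We write $L(\rho)$ for the length of a path or circuit
$\rho$. The conjugacy class of any $g\neq1$ is represented by a unique circuit,
whose length we denote by $\|g\|$. This is also the minimal distance by which
$g$ moves a point of the universal cover $T$ of $G$. There is a constant $C$
such that $\|g\|\leq C|g|$ for all $g\neq 1$, and $|g|\leq C\|g\|$ if $g$ is
cyclically reduced.

Let $f:G\rightarrow G$ be a homotopy equivalence that sends vertices to vertices
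and edges to nontrivial paths. It {\it represents} $\phi$ if it has a lift
$\tilde f:T\rightarrow T$ with $\tilde f(gx)=\phi(g)\tilde f(x)$ for all $g\in F$
and $x\in T$. This depends only on the outer class of $\phi$. We write
$[f^n(\rho)]$ for the path or circuit obtained by tightening $f^n(\rho)$, where
the endpoints of paths are held fixed.

\begin{lem}\label{short}
If $\phi$ is atoroidal, then
$$R_n=\min_{g\neq1}\left(\|g\|+\|\phi^n(g)\|\right)$$
tends to infinity with $n$.
\end{lem}

\begin{proof}
Only finitely many conjugacy classes have length below a given bound. If $R_n$
had a bounded subsequence, there would therefore be $g\neq1$ and $n<n'$ such
that $\phi^n(g)$ is conjugate to $\phi^{n'}(g)$.
\end{proof}

\begin{lem}\label{sequence}
If $\phi$ is atoroidal but not hyperbolic, then there are a constant $A$ and
nontrivial elements $h_1,h_2,\ldots$ of $F$ such that
$$\limsup_{i\rightarrow\infty}\frac{\|\phi^k(h_i)\|}{\|h_i\|}\leq A
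\qquad\text{for every }k\in\mathbb Z.$$
\end{lem}

\begin{proof}
Choose $D\geq1$ with $|\phi^{\pm1}(g)|\leq D|g|$ for all $g$. We claim that for
every $N\geq1$ there is some $g_N\neq1$ such that
$$|\phi^k(g_N)|\leq2|g_N|\qquad\text{for }|k|\leq N.$$
Suppose that this fails for some $N$. Given $g\neq1$, let
$b_t=\max\{|\phi^k(g)|:|k|\leq tN\}$. The supposition, applied to an element
realizing $b_{t-1}$, gives $b_t>2b_{t-1}$ for all $t\geq1$. In particular, $b_t$
is realized by some $k$ with $(t-1)N<|k|\leq tN$. Hence
$$2^t|g|\leq b_t\leq D^N\max\{|\phi^{tN}(g)|,|\phi^{-tN}(g)|\}.$$
Taking $t$ with $2^t>D^N$, we find that $\phi$ is hyperbolic. This contradiction
proves the claim.

Since $R_i\leq3C|g_i|$, Lemma \ref{short} shows that $|g_i|\rightarrow\infty$. If
$g_i$ is cyclically reduced, let $h_i=g_i$. Otherwise $F$ has rank at least two,
and $g_i$ begins with a letter $x$ and ends with $x^{-1}$; let $h_i=g_iy$ for a
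basis element $y\neq x^{\pm1}$. In both cases $h_i$ is cyclically reduced, and
for $i\geq|k|$ we have
$$\|h_i\|\geq C^{-1}|g_i|,\qquad
\|\phi^k(h_i)\|\leq C\left(2|g_i|+D^{|k|}\right).$$
Thus $A=2C^2$ works.
\end{proof}

\section{Train tracks and bounded cancellation}

This section states the two quoted results, each followed by the consequence
that we need.

A {\it filtration} for $f:G\rightarrow G$ is a chain of subgraphs
$\emptyset=G_0\subset\cdots\subset G_q=G$ with $f(G_r)\subset G_r$. The edges of
$G_r$ that are not in $G_{r-1}$ form the {\it stratum} $H_r$. We write
$L_r(\rho)$ for the number of times that $\rho$ crosses an edge of $H_r$, so that
$L=L_1+\cdots+L_q$. The {\it transition matrix} $M_r$ is indexed by the edges of
$H_r$. Its entry in position $(E',E)$ counts the crossings of $E'$ by $f(E)$, in
either direction.

A {\it turn} is a pair of oriented edges with the same initial vertex. Let $Df$
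send each oriented edge to the first edge of its image. A turn is {\it illegal}
if some iterate of $Df$ identifies its two edges. A path $E_1\cdots E_l$ in $G_r$
is {\it $r$-legal} if each of its turns $\{\bar E_j,E_{j+1}\}$ that is illegal
lies in $G_{r-1}$. Single edges of $G_r$ are $r$-legal, and so are subpaths of
$r$-legal paths.

\begin{thm}[{\cite[Theorem 5.12 and Lemma 5.8]{BH}}]\label{rtt}
Every automorphism of $F$ is represented by a map $f:G\rightarrow G$ with a
filtration such that, for each $r$, one of the following holds.
\begin{enumerate}
\item $M_r$ is a zero matrix or a permutation matrix.
\item $M_r$ is irreducible, with Perron--Frobenius eigenvalue $\lambda_r>1$. If
$\rho$ is $r$-legal, then so is $[f(\rho)]$, and no edge of $H_r$ is cancelled
when $f(\rho)$ is tightened. \qed
\end{enumerate}
\end{thm}

In the second case, $H_r$ is called {\it exponentially growing}.

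\begin{lem}\label{growth}
Let $f$ be as in Theorem \ref{rtt}, and let $H_r$ be exponentially growing.
There is a constant $c>0$ such that
$L([f^m(\rho)])\geq c\lambda_r^mL_r(\rho)$ for all $r$-legal paths $\rho$ and
all $m\geq1$.
\end{lem}

\begin{proof}
Weight the edges of $H_r$ by a positive left eigenvector of $M_r$ with largest
entry $1$, and let $c$ be its smallest entry. Give all other edges weight zero.
By Theorem \ref{rtt}, the total weight of $[f^m(\rho)]$ is $\lambda_r^m$ times
that of $\rho$.
\end{proof}

\begin{lem}[Bounded cancellation, \cite{Co}; see also \cite{BFH97}]\label{bcc}
Let $f:G\rightarrow G$ represent an automorphism. For each $m\geq1$ there is a
constant $B_m\geq0$ such that
$$L([f^m(\alpha)])+L([f^m(\beta)])\leq L([f^m(\alpha\beta)])+B_m$$
whenever the concatenation $\alpha\beta$ is a path. \qed
\end{lem}

It follows that if a circuit $\sigma$ is a concatenation of paths
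$\rho_1\cdots\rho_s$, then
\begin{equation}\label{cancel}
\sum_{t=1}^sL([f^m(\rho_t)])\leq L([f^m(\sigma)])+sB_m.
\end{equation}
Indeed, apply the lemma $Ns-1$ times to the path $(\rho_1\cdots\rho_s)^N$, divide
by $N$, and let $N\rightarrow\infty$.

\section{Images of circuits}

We come to the main step, in which train tracks play no part. We use two
elementary facts about the tree $T$. First, if the nearest point projections
$p,p'$ of two points $y,y'$ to a line are distinct, then the segment $[y,y']$
contains $[p,p']$. Second, the three segments joining any three points have
exactly one common point, the {\it center} of the triple.

\begin{prop}\label{pieces}
Let $f:G\rightarrow G$ represent an atoroidal automorphism $\phi$. There are
numbers $\epsilon_n\rightarrow0$ with the following property. For every circuit
$\sigma$ and every $n\geq1$, we can write $[f^n(\sigma)]=\rho_1\cdots\rho_s$ so
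that
\begin{enumerate}
\item each $\rho_t$ is a subpath of $[f^n(E_t)]$, where $E_1,\ldots,E_s$ are
edges occurring at distinct positions of $\sigma$;
\item $s\leq\epsilon_n\left(L(\sigma)+L([f^n(\sigma)])\right)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a=L(\sigma)$ and $b=L([f^n(\sigma)])$, and let $w\in F$ lie in the conjugacy
class of $\sigma$. List the vertices of the axis of $w$ in $T$ in order as $x_j$,
$j\in\mathbb Z$, so that $wx_j=x_{j+a}$. Identify the axis of $\phi^n(w)$
isometrically with $\mathbb R$, so that $\phi^n(w)$ acts on it by adding $b$. Let
$y_j=\tilde f^n(x_j)$, and let $p_j\in\mathbb R$ be the projection of $y_j$ to
this axis. Each $p_j$ is a vertex, and $p_{j+a}=p_j+b$.

Call $j$ a {\it record} if $p_j>p_i$ for all $i<j$. Records exist because
$p_j\rightarrow\pm\infty$ as $j\rightarrow\pm\infty$, and the set of records is
invariant under translation by $a$. Let $s$ be the number of records in $[0,a)$.
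If $j$ is a record, then the next record $j^+$ is the least index with
$p_{j^+}>p_j$. Thus $p_{j^+-1}\leq p_j<p_{j^+}$, and so
$$[p_j,p_{j^+}]\subset[y_{j^+-1},y_{j^+}].$$
The segment on the right is a lift of $[f^n(E)]$, where $E$ is the edge of
$\sigma$ covered by $[x_{j^+-1},x_{j^+}]$. As $j$ runs over the records in
$[0,a)$, the segments on the left tile an interval of length $b$, and the indices
$j^+$ are distinct modulo $a$. Projecting to $G$, we obtain a decomposition of
$[f^n(\sigma)]$ that satisfies (1).

To bound $s$, observe that a record $j$ satisfies $p_{j-1}<p_j<p_{j^+}$. Hence
\begin{equation}\label{center}
p_j\text{ is the center of }(y_{j-1},y_j,y_{j^+}).
\end{equation}
Define the {\it type} of $j$ to be the oriented path in $G$ covered by
$[x_{j-1},x_{j^+}]$. If two records $j<k$ have the same type, then some $g\neq1$
in $F$ carries $(x_{j-1},x_j,x_{j^+})$ to $(x_{k-1},x_k,x_{k^+})$. It follows that
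$\phi^n(g)$ carries $(y_{j-1},y_j,y_{j^+})$ to $(y_{k-1},y_k,y_{k^+})$, and so
$\phi^n(g)p_j=p_k$ by (\ref{center}). Therefore
\begin{equation}\label{apart}
R_n\leq\|g\|+\|\phi^n(g)\|\leq(k-j)+(p_k-p_j).
\end{equation}

Let $j_1<\cdots<j_u$ be the records of one type in $[0,a)$. The record
$j_{u+1}=j_1+a$ has the same type. Summing (\ref{apart}) over the $u$ consecutive
pairs gives $u\leq(a+b)/R_n$.

For an integer $K\geq1$, let $P_K$ be the number of oriented paths in $G$ of
length at most $K$. The gaps $j^+-j$ of the records in $[0,a)$ add up to $a$, so
at most $a/K$ of these records have $j^+-j\geq K$. All the others have types of
length at most $K$. Consequently
$$s\leq\frac aK+P_K\,\frac{a+b}{R_n},$$
and (2) holds with $\epsilon_n=\inf_K\left(1/K+P_K/R_n\right)$. These numbers do
not depend on $\sigma$, and they tend to zero by Lemma \ref{short}.
\end{proof}

\section{Proof of the main theorem}\label{proof}

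It remains to apply Proposition \ref{pieces} to the circuits given by Lemma
\ref{sequence}, and to look at the highest stratum that they cross with positive
density.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\phi$ is atoroidal but not hyperbolic. Represent it by a map
$f:G\rightarrow G$ as in Theorem \ref{rtt}, and take $A$ and $h_i$ from Lemma
\ref{sequence}. For $k\in\mathbb Z$, let $\sigma_i^k$ be the circuit representing
$\phi^k(h_i)$, so that $[f^n(\sigma_i^k)]=\sigma_i^{k+n}$. Define the
{\it density} of a sequence of numbers $a_i\geq0$ by
$$\langle a_i\rangle=\limsup_{i\rightarrow\infty}\frac{a_i}{\|h_i\|}.$$
Density is monotone and subadditive. We have $\langle L(\sigma_i^0)\rangle=1$,
and $\langle L(\sigma_i^k)\rangle\leq A$ for every $k$.

Since $L=L_1+\cdots+L_q$, there is a largest $r$ such that
$\langle L_r(\sigma_i^k)\rangle>0$ for some $k\in\mathbb Z$. Fix this $r$ and one
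such $k$, and put $\delta=\langle L_r(\sigma_i^k)\rangle>0$.

Let $n\geq1$. Proposition \ref{pieces}, applied to $\sigma_i^{k-n}$, cuts
$\sigma_i^k$ into $s_i$ pieces, where
$$\langle s_i\rangle\leq2A\epsilon_n.$$
Let $S_i$ be the list of those pieces $\rho_t$ whose edge $E_t$ lies in $G_r$. The
remaining pieces have total length at most
$$\Big(\max_E L([f^n(E)])\Big)\sum_{r'>r}L_{r'}(\sigma_i^{k-n}),$$
where $E$ runs over the edges of $G$. The first factor does not depend on $i$,
and the second has density zero by the choice of $r$. Hence
\begin{equation}\label{density}
\delta=\Big\langle\sum_{\rho\in S_i}L_r(\rho)\Big\rangle.
\end{equation}
Each alternative in Theorem \ref{rtt} now leads to a contradiction.

\begin{enumerate}
\item $M_r$ is a zero matrix or a permutation matrix. Then $f^n(E)$ crosses $H_r$
at most once for each edge $E$ of $G_r$, so $L_r(\rho)\leq1$ for all
$\rho\in S_i$. By (\ref{density}), $\delta\leq2A\epsilon_n$. This is false for
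large $n$.

\item $H_r$ is exponentially growing. Then $[f^n(E)]$ is $r$-legal for each edge
$E$ of $G_r$, so every $\rho\in S_i$ is $r$-legal. For any $m\geq1$, Lemma
\ref{growth} and (\ref{cancel}) give
$$c\lambda_r^m\sum_{\rho\in S_i}L_r(\rho)
\leq\sum_{\rho\in S_i}L([f^m(\rho)])
\leq L(\sigma_i^{k+m})+s_iB_m.$$
Taking densities and using (\ref{density}), we obtain
$$c\lambda_r^m\delta\leq A+2A\epsilon_nB_m.$$
This holds for all $m$ and $n$. Letting $n\rightarrow\infty$ gives
$c\lambda_r^m\delta\leq A$, which is false for large $m$.
\end{enumerate}

Therefore $\phi$ is hyperbolic.
\end{proof}

\end{document}
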